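\documentclass[a4paper]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\ulPp}{\underline{\Pp}}
\newcommand{\vect}{\mathrm{vect}\textrm{-}\XX}
\newcommand{\svect}{\underline{\mathrm{vect}}\textrm{-}\XX}
\newcommand{\nil}{\tilde{\mathcal{S}}(p)}
\newcommand{\snil}{\underline{\tilde{\mathcal{S}}}(p)}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
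\newcommand{\lra}{\longrightarrow}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{LemB}{Lemma B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Invariant subspaces and fading resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G50, 13C14. Secondary: 18G65, 47A15}

\begin{abstract}
Kussin, Lenzing and Meltzer proved that the category of vector bundles on the weighted projective line of type $(2,3,p)$, taken modulo the fading line bundles, is equivalent to the category of graded invariant subspaces of operators with vanishing $p$th power. We give a short direct proof, which includes the exact and the triangulated structures.

A graded Cohen-Macaulay module over $x^2+y^3+z^p$ decomposes into a $2\times3$ array whose fading entries fill one row and one column. The row, the column and their common corner each generate a free submodule. The theorem follows from the Mayer-Vietoris sequence of these three submodules. The same argument identifies the inverse of the stable equivalence and applies to all weight triples.
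\end{abstract}
\maketitle

\section{Introduction and main results}

Classifying the invariant subspaces of nilpotent operators is the linear counterpart of Birkhoff's problem on subgroups of finite abelian groups~\cite{Birkhoff}. Ringel and Schmidmeier~\cite{RS} carried out the classification for nilpotency degree $p\leq6$, by way of a graded version of the problem. Kussin, Lenzing and Meltzer~\cite{KLM} then showed that, for every $p$, the graded invariant subspaces form a factor category of a category of vector bundles. In this note we derive their theorem from one exact sequence.

Fix a field $k$ and an integer $p\geq2$. The algebra
$$S=k[x,y,z]/(x^2+y^3+z^p)$$
is graded by the abelian group $\LL=\langle\vx,\vy,\vz\mid 2\vx=3\vy=p\vz\rangle$, and it defines the weighted projective line $\XX$ of type $(2,3,p)$, see~\cite{GL}. Let $\Ll$ be the category of line bundles $\Oo(\va)$, $\va\in\LL$. Put
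$$\PP=\ZZ\vz\cup(\vy+\ZZ\vz),\qquad \FF=\LL\setminus\PP.$$
As in~\cite{KLM}, the bundle $\Oo(\va)$ is called \emph{persistent} for $\va\in\PP$ and \emph{fading} for $\va\in\FF$. We write $\Pp$ and $\Ff$ for the two classes, $\add\Ff$ for the finite direct sums of members of $\Ff$, and $[\Ff]$ for the ideal of morphisms factoring through such a sum.

A sequence $0\to E'\to E\to E''\to0$ in the category $\vect$ of vector bundles is \emph{distinguished} if $\Hom(L,-)$ makes it exact for each $L\in\Ll$. A sequence in $\vect/[\Ff]$ is \emph{distinguished} if it is isomorphic to the image of a distinguished sequence. The following three statements are the main results of~\cite{KLM}, and we keep their labels.

\begin{ThmA}
With the distinguished sequences as exact structures, we have:
\begin{enumerate}
\item $\vect$ is Frobenius, and its indecomposable projective-injectives are the line bundles.
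\item $\vect/[\Ff]$ is Frobenius, and its indecomposable projective-injectives are the persistent line bundles. They form the category $\ulPp=\Pp/[\Ff]$.
\item The projection induces a triangle equivalence from $\svect=\vect/[\Ll]$ to the stable category of $\vect/[\Ff]$.
\end{enumerate}
\end{ThmA}

\begin{LemB}
The quiver
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@R16pt@C20pt{
\cdots\ar[r]&\circ\ar[d]_y\ar[r]^z&\circ\ar[d]_y\ar[r]^z&\circ\ar[d]_y\ar[r]&\cdots\\
\cdots\ar[r]&\circ\ar[r]_z&\circ\ar[r]_z&\circ\ar[r]&\cdots}}
\end{equation}
with the relations $yz=zy$ and $z^p=0$ is a presentation of $\ulPp$.
\end{LemB}

Let $A=k[z]/(z^p)$, with $z$ of degree one. By Lemma~B, an object of the category $\md\ulPp$ of finitely presented right $\ulPp$-modules is a morphism $U\to V$ of finite dimensional $\ZZ$-graded $A$-modules. The injective morphisms form the graded invariant subspace category $\nil$. By the snake lemma it is closed under extensions in $\md\ulPp$, so it is an exact category. We denote its degree shift by $s$ and its stable category by $\snil$.

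\begin{ThmC}
For a vector bundle $E$ let $\Phi E$ be the $\ulPp$-module $L\mapsto\Hom(L,E)/[\Ff](L,E)$. Then $\Phi$ induces an equivalence $\vect/[\Ff]\to\nil$ of Frobenius categories and a triangle equivalence $\underline\Phi\colon\svect\to\snil$. It turns the twist by $\vz$ into the shift $s$.
\end{ThmC}

We view a bundle as a Cohen-Macaulay $S$-module $M$ and observe that $\Phi M$ is a factor module of $M$. We then write down three submodules $F_0M$, $F_1M$, $F_2M$ of $M$, all in $\add\Ff$, which give a functorial exact sequence
\begin{equation}\label{eq:resolution}
0\lra F_0M\lra F_1M\oplus F_2M\lra M\lra\Phi M\lra0.
\end{equation}
We call it the \emph{fading resolution}. Applying $\Hom$ to it shows that $\Phi$ is full with kernel $[\Ff]$. It also shows that kernels can be lifted along $\Phi$, and this gives both density and the comparison of exact structures. Beyond textbook algebra we use only the identification of bundles with Cohen-Macaulay modules from~\cite{GL}.

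The proof in~\cite{KLM} studies the Auslander bundles and their projective covers, finds the kernel of $\Phi$ through a case analysis, and obtains density by induction on the dimension. Chen~\cite{Chen} deduced Theorem~A and part of Theorem~C from general results on Frobenius categories. His hypothesis is the existence of certain approximation sequences, which he extracts from the proof in~\cite{KLM}. The fading resolution supplies an explicit sequence of that kind. For persistent line bundles it reduces to Koszul sequences already present in~\cite{KLM}.

The closest earlier work is that of Chen, Dong and Ruan~\cite{CDR}, who construct the quotient functor for all weight triples as a double cokernel. They combine multifold versions of Eisenbud's matrix factorizations~\cite{Eisenbud} with a theorem, proved using recollements, that Frobenius quotients pass to categories of inflations. For type $(2,3,p)$ the second ingredient can be avoided by treating the weight $2$ first. Even then one passes through two categories of factorizations and an intermediate curve singularity, needs a cokernel theorem at each of two stages, and has to identify the composite with $\Phi$. The proof below has one stage, stays among the graded $S$-modules, and needs no cokernel theorem. We do not address the more general results of~\cite{CDR} on Gorenstein-projective modules.

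Two further ideas come from elsewhere. Dividing a Cohen-Macaulay module by the trace of some projectives was used, for orders in dimension one, by Jensen, King and Su~\cite{JKS} and by Demonet and Iyama~\cite{DI}. Lifting morphisms across a kernel of finite projective dimension is the basic argument of Auslander and Buchweitz~\cite{AB}.

Section~\ref{sect:basics} fixes the language and proves Theorem~A(1). Section~\ref{sect:fading} constructs the fading resolution, and Section~\ref{sect:proofs} deduces the remaining statements. In Section~\ref{sect:applications} we describe the inverse of $\underline\Phi$ and treat arbitrary weight triples.

\section{Definitions and standard facts}\label{sect:basics}

All $S$-modules are finitely generated and $\LL$-graded, morphisms have degree zero, and $\Ext$ is taken in the resulting abelian category $\md^\LL S$. The twist is given by $M(\va)_{\vb}=M_{\va+\vb}$. Free modules are understood to have a homogeneous basis.

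By~\cite[Theorem~5.1]{GL}, sheafification is an equivalence from the category of (maximal) Cohen-Macaulay $S$-modules to $\vect$, and it sends $S(\va)$ to $\Oo(\va)$. Like~\cite{KLM} and~\cite{CDR}, we identify the two categories. Since
$$M^{\va}:=\Hom(S(\va),M)=M_{-\va},$$
the distinguished sequences are the short exact sequences of Cohen-Macaulay modules.

Let $Q$ be any of the subalgebras
\begin{equation}\label{eq:subrings}
k[x,y],\qquad k[y,z],\qquad k[x,z],\qquad k[x^2,z].
\end{equation}
It is a polynomial algebra in two variables over which $S$ is free of finite rank. By the Auslander-Buchsbaum formula, \emph{an $S$-module is Cohen-Macaulay if and only if it is free over $Q$}. In particular $x$ and $y$ act injectively on such modules. Moreover, $\vect$ is closed in $\md^\LL S$ under extensions and, because $Q$ has global dimension two, under kernels.

\begin{lemma}\label{lem:frobenius}
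The category $\vect$ is Frobenius, with the free modules as projective-injectives. For $M$ Cohen-Macaulay and $P$ free, $\Ext^n(M,P)=0$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Each $M$ is a factor of a free module, with Cohen-Macaulay kernel, and graded projective modules are free. So $\vect$ has enough projectives, and these are the free modules. The graded dual over $Q=k[y,z]$ is an exact self-duality of $\vect$. It preserves free $S$-modules, since the dual of $S=Q\oplus Qx$ is freely generated over $S$ by the form ``coefficient of $x$''. This gives the corresponding statements for injectives. As $\vect$ is closed under extensions, we get $\Ext^1(M,P)=0$. For $n>1$ apply this to the syzygies of $M$.
\end{proof}

This proves Theorem~A(1).

\section{The fading resolution}\label{sect:fading}

We have $\LL/\ZZ\vz=\ZZ/2\times\ZZ/3$. Hence each $S$-module $M$ is the direct sum of the six $\ZZ$-graded $k[z]$-modules
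$$M^{ij}=\bigoplus_{n\in\ZZ}M^{i\vx+j\vy-n\vz},\qquad 0\leq i\leq1,\quad 0\leq j\leq2.$$
Multiplication by $x$ lowers $i$ by one modulo $2$, and multiplication by $y$ lowers $j$ by one modulo $3$. We arrange the summands in an array, omitting the maps which wrap around:
$$
\xymatrix@R16pt@C26pt{
M^{12}\ar[r]^y\ar[d]_x&M^{11}\ar[r]^y\ar[d]_x&M^{10}\ar[d]_x\\
M^{02}\ar[r]^y&*+[F]{M^{01}}\ar[r]^y&*+[F]{M^{00}}}
$$
The framed entries correspond to $\PP$. The fading entries fill the top row $G_1$ and the left column $G_2$, which meet in the corner $G_0$:
$$G_1=M^{12}\oplus M^{11}\oplus M^{10},\qquad G_2=M^{12}\oplus M^{02},\qquad G_0=M^{12}.$$
Let $F_\nu M$ be the $S$-submodule generated by $G_\nu$. Then
$$tM=F_1M+F_2M$$
is the submodule generated by all \emph{fading components} $M^{\va}$, $\va\in\FF$.

\begin{proposition}\label{prop:key}
If $M$ is Cohen-Macaulay, then $F_0M$, $F_1M$ and $F_2M$ belong to $\add\Ff$, and $F_1M\cap F_2M=F_0M$. With $FM=F_1M\oplus F_2M$, addition therefore gives an exact sequence
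\begin{equation}\label{eq:key}
0\lra F_0M\lra FM\stackrel{\pi}{\lra}tM\lra0.
\end{equation}
\end{proposition}

\begin{proof}
Put $Q_1=k[y,z]$, $Q_2=k[x,z]$ and $Q_0=k[x^2,z]$. As a $Q_\nu$-module, $S$ has the basis $B_\nu$, where
$$B_1=\{1,x\},\qquad B_2=\{1,y,y^2\},\qquad B_0=\{1,y,y^2,x,xy,xy^2\}.$$
The algebra $Q_1$ preserves each row of the array, $Q_2$ each column, and $Q_0$ each entry. So $G_\nu$ is a direct summand of the free $Q_\nu$-module $M$, and hence is free. The multiplication map
$$S\otimes_{Q_\nu}G_\nu=\bigoplus_{b\in B_\nu}b\otimes G_\nu\lra M$$
is injective: each $b$ acts injectively, and the spaces $bG_\nu$ lie in distinct rows, columns or entries for $\nu=1,2,0$, respectively. Its image $F_\nu M$ is thus a free $S$-module with a basis in $G_\nu$, and so belongs to $\add\Ff$.

The decomposition $F_\nu M=\bigoplus_b bG_\nu$ also shows that
\begin{equation}\label{eq:entries}
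\begin{gathered}
(F_1M)^{ij}=(x^{1-i}M)^{ij},\qquad (F_2M)^{ij}=(y^{2-j}M)^{ij},\\
(F_0M)^{ij}=(x^{1-i}y^{2-j}M)^{ij}.
\end{gathered}
\end{equation}
Since $M$ is free over $k[x,y]$, we have $x^{1-i}M\cap y^{2-j}M=x^{1-i}y^{2-j}M$. Hence $F_1M\cap F_2M=F_0M$.
\end{proof}

\section{Proofs}\label{sect:proofs}

Throughout this section $M$ and $N$ are Cohen-Macaulay modules.

\subsection*{Proof of Lemma~B}
We have $\Hom(S(\va),S(\vb))=S_{\vb-\va}$. So $\Ll$ is presented by the quiver with vertex set $\LL$ and arrows $x$, $y$, $z$ from each $\va$ to $\va+\vx$, $\va+\vy$, $\va+\vz$, subject to commutativity and to $x^2+y^3+z^p=0$. Factoring out $[\Ff]$ means setting to zero all paths which meet $\FF$. This removes every arrow $x$, and every arrow $y$ except those from $n\vz$ to $\vy+n\vz$. What remains is the quiver~\eqref{eq:ladder}, and the relations become $yz=zy$ and $z^p=0$.\qed

\subsection*{The module $\Phi M$}
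A graded $S$-module $X$ amounts to the contravariant functor $S(\va)\mapsto X^{\va}$ on $\Ll$, and $\ulPp$-modules are the functors on $\Ll$ which vanish on $\Ff$. We may therefore regard $\md\ulPp$ as the full subcategory of $\md^\LL S$ formed by the finite dimensional $X$ with $tX=0$. The morphism $U\to V$ attached to such an $X$ is $y\colon X^{01}\to X^{00}$.

\begin{lemma}\label{lem:phi}
We have $\Phi M=M/tM$, naturally in $M$. This module lies in $\nil$, and $\Phi$ takes distinguished sequences to exact sequences.
\end{lemma}

\begin{proof}
The composites $S(\va)\to S(\vb)\to M$ with $\vb\in\FF$ are the products of elements of $S_{\vb-\va}$ with elements of $M^{\vb}$, and these span $(tM)^{\va}$. Thus $\Phi M=M/tM$. By~\eqref{eq:entries} the attached morphism is
$$y\colon\bigl(M/(x,y)M\bigr)^{01}\lra\bigl(M/(x,y^2)M\bigr)^{00}.$$
Now $M$ is free of finite rank over $k[x,y]$, and multiplication by $y$ embeds $k[x,y]/(x,y)$ into $k[x,y]/(x,y^2)$. So both terms are finite dimensional and the map is injective. Both terms are exact in $M$, because distinguished sequences split over $k[x,y]$.
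\end{proof}

Together with~\eqref{eq:key}, this establishes the fading resolution~\eqref{eq:resolution}.

\subsection*{Fullness and the kernel of $\Phi$}

\begin{proposition}\label{prop:full}
The functor $\Phi$ is full, and it annihilates exactly the morphisms in $[\Ff]$.
\end{proposition}

\begin{proof}
Apply $\Hom(M,-)$ to the sequence~\eqref{eq:key} for $N$. By Lemma~\ref{lem:frobenius}, the map $\Hom(M,FN)\to\Hom(M,tN)$ is onto and $\Ext^1(M,tN)=0$. Hence
$$\Hom(M,FN)\lra\Hom(M,N)\lra\Hom(M,N/tN)\lra0$$
is exact. The last term equals $\Hom(\Phi M,\Phi N)$, since every morphism $M\to N/tN$ kills the fading components of $M$. So $\Phi$ is full, and a morphism annihilated by $\Phi$ factors through $FN\in\add\Ff$. Conversely, $\Phi$ vanishes on $\Ff$ by definition.
\end{proof}

\subsection*{Lifting kernels and exact sequences}

\begin{proposition}\label{prop:lift}
For a morphism $f\colon M\to N$, let $K$ be the kernel of $(f,\pi)\colon M\oplus FN\to N$. Then $K$ is Cohen-Macaulay, and the projection $\rho\colon K\to M$ induces an isomorphism $\Phi K\cong\ker\Phi f$. If $\Phi f$ is onto, then
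$$0\lra K\lra M\oplus FN\lra N\lra0$$
is distinguished, and its image under $\Phi$ is $0\to\ker\Phi f\to\Phi M\to\Phi N\to0$.
\end{proposition}

\begin{proof}
The module $K$ is Cohen-Macaulay because $\vect$ is closed under kernels. The image of $\rho$ is $f^{-1}(tN)$. It contains all fading components of $M$, so $\rho(tK)=tM$. By~\eqref{eq:key} the kernel of $\rho$ is isomorphic to $F_0N$. It is therefore generated by its fading components, so it lies in $tK$. Hence $\rho$ induces an isomorphism
$$K/tK\cong f^{-1}(tN)/tM=\ker\Phi f.$$
If $\Phi f$ is onto, then $f(M)+tN=N$, that is, $(f,\pi)$ is onto. The last assertion follows since $\Phi(FN)=0$.
\end{proof}

\subsection*{Density of $\Phi$}

\begin{proposition}\label{prop:dense}
Every object of $\nil$ is isomorphic to some $\Phi M$.
\end{proposition}

\begin{proof}
The essential image of $\Phi$ in $\md\ulPp$ is closed under finite direct sums. By Propositions~\ref{prop:full} and~\ref{prop:lift} it is closed under kernels, hence under pullbacks. It contains the representable modules $\Phi L$, $L\in\Pp$, which by Lemma~B are the shifts of $(0\subseteq A)$ and $(A\subseteq A)$.

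As $A$ is self-injective, each finite dimensional graded $A$-module $W$ is the kernel of a morphism between free $A$-modules of finite rank. So the image contains $(0\subseteq W)$ and $(W\subseteq W)$. An arbitrary object $(U\subseteq V)$ of $\nil$ is the pullback of
$$(V\subseteq V)\lra(V/U\subseteq V/U)\longleftarrow(0\subseteq V/U),$$
and thus lies in the image as well.
\end{proof}

\subsection*{Proof of Theorems~A and~C}
By Lemma~\ref{lem:phi} and Propositions~\ref{prop:full} and~\ref{prop:dense}, the functor $\Phi$ induces an equivalence $\vect/[\Ff]\to\nil$ taking distinguished sequences to exact ones. By density and fullness, the epimorphism in any short exact sequence of $\nil$ is isomorphic to some $\Phi f$. By Proposition~\ref{prop:lift} that sequence is then isomorphic to the image of a distinguished one. So the distinguished sequences form an exact structure on $\vect/[\Ff]$, and $\Phi$ is an equivalence of exact categories.

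All morphisms of $\vect/[\Ff]$, and up to isomorphism all its distinguished sequences, come from $\vect$. By Lemma~\ref{lem:frobenius} the free modules therefore remain projective and injective, and each object is the first term of one, and the last term of another, distinguished sequence with free middle term. Thus $\vect/[\Ff]$ is Frobenius, and its projective-injectives are the summands of sums of line bundles. The category is Krull-Schmidt, since $\nil$ is. In it the fading line bundles are zero, while the persistent ones have endomorphism ring $k$ by Lemma~B. This proves Theorem~A(2) and the first assertion of Theorem~C.

An exact functor between Frobenius categories which preserves projective-injectives induces a triangle functor between the stable categories~\cite[I.2.8]{Happel}. For the projection $\vect\to\vect/[\Ff]$ this functor is bijective on objects and on morphisms, because $[\Ff]\subseteq[\Ll]$. This proves Theorem~A(3), and it follows that $\underline\Phi$ is a triangle equivalence.

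Finally, $\FF+\vz=\FF$ gives $t(M(\vz))=(tM)(\vz)$. Hence $\Phi(M(\vz))=(\Phi M)(\vz)=s(\Phi M)$.\qed

\section{Applications}\label{sect:applications}

\subsection*{The inverse equivalence}
Let $\mathrm{D}^\LL_{\mathrm{Sg}}(S)$ be the quotient of $\mathrm{D}^b(\md^\LL S)$ by the perfect complexes. The graded form of Buchweitz's theorem~\cite{Buchweitz} says that the natural functor $\svect\to\mathrm{D}^\LL_{\mathrm{Sg}}(S)$ is an equivalence. An invariant subspace $(U\subseteq V)$ is itself an $S$-module, namely $U\oplus V$ with $x$ acting as zero and $y$ as the inclusion.

\begin{corollary}
For each bundle $M$, the projection $M\to\Phi M$ is a Cohen-Macaulay approximation in the sense of~\cite{AB}. The composite
$$\nil\subseteq\md^\LL S\lra\mathrm{D}^\LL_{\mathrm{Sg}}(S)\simeq\svect$$
induces a quasi-inverse of $\underline\Phi$.
\end{corollary}

\begin{proof}
By~\eqref{eq:key} the kernel $tM$ has projective dimension at most one, which is the first claim. The natural map $M\to\Phi M$ therefore becomes invertible in $\mathrm{D}^\LL_{\mathrm{Sg}}(S)$. So the composite kills the projectives of $\nil$, and the induced functor is left inverse to the equivalence $\underline\Phi$.
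\end{proof}

\subsection*{Arbitrary weight triples}
Now let $S=k[x,y,z]/(x^q+y^r+z^p)$ with $q,r,p\geq2$, and change $\LL$ and $\XX$ accordingly. The array $(M^{ij})$ has $q$ rows and $r$ columns. We declare the row $i=q-1$ and the column $j=r-1$ to be fading. By the argument for Lemma~B, a $\ulPp$-module is then a commutative grid $(X^{ij})$ of graded $A$-modules, with $0\leq i\leq q-2$ and $0\leq j\leq r-2$.

Let $\Gg$ consist of the grids whose maps are injective and for which all sequences
$$0\lra X^{ij}\xrightarrow{(y^j,\,x^i)^t}X^{i0}\oplus X^{0j}\xrightarrow{(x^i,\,-y^j)}X^{00}$$
are exact. These conditions are preserved by extensions. An object of $\Gg$ amounts to a module $V=X^{00}$ with two descending chains of submodules $U_i=X^{i0}$ and $U'_j=X^{0j}$, the other entries being $X^{ij}=U_i\cap U'_j$. Up to a twist of the fading bundles, the next result is due to Chen, Dong and Ruan~\cite{CDR}.

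\begin{proposition}
Theorems~A and~C hold for the weight type $(q,r,p)$, with $\Gg$ in place of $\nil$.
\end{proposition}

\begin{proof}
In Sections~\ref{sect:basics} and~\ref{sect:fading} use the subalgebra $k[x^q,z]$, the coefficient of $x^{q-1}$, the bases formed from $x^i$ $(i<q)$ and $y^j$ $(j<r)$, and the exponents $q-1-i$ and $r-1-j$ in~\eqref{eq:entries}. The arguments are otherwise unchanged, and they give
$$(\Phi M)^{ij}=\bigl(M/(x^{q-1-i},y^{r-1-j})M\bigr)^{ij}.$$
In Section~\ref{sect:proofs} the shape of the target category enters at two points.

First, $\Phi M$ must lie in $\Gg$. For $C=k[x,y]/(x^{q-1},y^{r-1})$, multiplication by $x^iy^j$ maps $k[x,y]/(x^{q-1-i},y^{r-1-j})$ isomorphically onto $x^iC\cap y^jC$. This suffices, since $M$ is free over $k[x,y]$.

Second, we need density. Let $R_{ij}(W)$ be the grid which is constantly $W$ on $[0,i]\times[0,j]$ and zero elsewhere, and put $R=R_{q-2,r-2}$. The representable modules are the shifts of the $R_{ij}(A)$. Taking kernels, we find all $R_{ij}(W)$ in the essential image. An object $(V,U_\bullet,U'_\bullet)$ of $\Gg$ is the intersection in $R(V)$ of the preimages of
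$$R_{i-1,r-2}(V/U_i)\subseteq R(V/U_i)\quad\text{and}\quad R_{q-2,j-1}(V/U'_j)\subseteq R(V/U'_j)$$
for $i,j\geq1$. It is thus obtained by finitely many pullbacks, and lies in the image.
\end{proof}

\end{document}
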